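\documentclass[reqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\cD}{\overline D}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{From diffusion to reaction via one approximate eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peletier, Savar\'e and Veneroni proved that the Kramers--Smoluchowski equation with a double-well potential $H/\e$ converges, after rescaling, to the reaction-diffusion system for $A\rightleftharpoons B$. We give a short proof of their weak and strong convergence theorems, for the same class of initial data.

An explicit double integral provides an approximate eigenfunction in the chemical variable. Duhamel's formula then bounds the difference of the two evolutions, uniformly in time, and both theorems follow from this bound. The proof uses no $\Gamma$-convergence, compactness, trace estimate or spectral gap.
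\end{abstract}

\section{Introduction}

\subsection{Reaction as a limit of diffusion}

Kramers~\cite{Kramers40} modelled a chemical reaction as the passage of a Brownian particle over an energy barrier, and he computed the rate of this passage for a high barrier. Peletier, Savar\'e and Veneroni~\cite{PSV} turned the computation into a theorem. They let the particle also diffuse in space, and they showed that its law converges to the solution of a linear reaction-diffusion system.

Several other proofs and variants have appeared since; see Section~\ref{sec:discussion}. Our purpose is to show that the theorem needs only Laplace's method and the fact that the evolution is a symmetric contraction in a weighted $L^2$ space.

\subsection{The setup: enthalpy and scaling}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with normalized Lebesgue measure $\lambda$. Points of $D:=\Omega\times(-1,1)$ are written $(x,\xi)$, where $x$ is the position and $\xi$ the chemical state. The enthalpy $H\in C^\infty([-1,1])$ is even, and
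\[
H(0)=1,\quad H(\pm1)=H'(\pm1)=0,\quad 0<H(\xi)<1\ \text{ for }0<|\xi|<1,\quad H''(0)<0<H''(1).
\]
This is the setting of~\cite{PSV}. (The uniqueness of the maximum and the last two inequalities are tacit there; they are used in Laplace's method and for the positivity of the rate.) Put
\[
\tau_\e:=\e e^{1/\e},\qquad g_\e:=Z_\e^{-1}e^{-H/\e},\qquad \tilde\gamma_\e:=g_\e\,\d\xi,\qquad \gamma_\e:=\lambda\otimes\tilde\gamma_\e,
\]
where $Z_\e$ makes $\tilde\gamma_\e$ a probability measure on $[-1,1]$. Since $H$ is even and attains its minimum only at $\pm1$,
\begin{equation}\label{eq:conc}
\tilde\gamma_\e\rightharpoonup\tilde\gamma:=\tfrac12(\delta_{-1}+\delta_1)\qquad\text{as }\e\downarrow0.
\end{equation}
The arrow $\rightharpoonup$ always denotes weak-$*$ convergence of measures, in duality with continuous functions on $[-1,1]$ or on $\cD$. We set $\gamma:=\lambda\otimes\tilde\gamma$.

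\subsection{The two evolution problems}

The Kramers--Smoluchowski equation is
\[
\partial_t\rho_\e=\Delta_x\rho_\e+\tau_\e\,\partial_\xi\bigl(\partial_\xi\rho_\e+\e^{-1}H'\rho_\e\bigr)\qquad\text{in }D,
\]
with no flux through the boundary. Write $\rho_\e=u_\e\gamma_\e$, and let $X_\e:=L^2(D,\gamma_\e)$, with scalar product $b_\e$ and norm $\|\cdot\|_\e$. Given $u_\e(0)=u_\e^0\in X_\e$, of any sign, the equation means that
\begin{equation}\label{eq:KS}
b_\e(\partial_tu_\e,z)+a_\e(u_\e,z)=0\qquad\text{for all }z\in W^{1,2}(D),\ t>0,
\end{equation}
where
\[
a_\e(w,z):=\int_D\bigl(\nabla_xw\cdot\nabla_xz+\tau_\e\,\partial_\xi w\,\partial_\xi z\bigr)\,\d\gamma_\e.
\]

The limit problem is posed in $X:=L^2(\cD,\gamma)$, with scalar product $b$ and norm $\|\cdot\|$. An element $u\in X$ is a pair of functions $u^\pm=u(\cdot,\pm1)\in L^2(\Omega)$. The problem is
\begin{equation}\label{eq:RD}
\partial_tu^\pm-\Delta u^\pm=k\,(u^\mp-u^\pm)\quad\text{in }\Omega,\qquad k:=\frac1\pi\sqrt{|H''(0)|\,H''(1)},
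\end{equation}
with Neumann boundary conditions. Its energy is
\[
a(u,u):=\frac12\int_\Omega\Bigl(|\nabla u^+|^2+|\nabla u^-|^2+k\,(u^+-u^-)^2\Bigr)\,\d\lambda.
\]

To compare the two problems, we always represent $v\in X$ by the function on $\cD$ that is \emph{affine in $\xi$}:
\begin{equation}\label{eq:affine}
v(x,\xi)=f(x)+\xi\,h(x),\qquad f=\tfrac12(v^++v^-),\quad h=\tfrac12(v^+-v^-).
\end{equation}
In this way $X$ is a linear subspace of every $X_\e$.

\subsection{Main result I: weak convergence}

\begin{theorem}[{\cite[Theorem 1]{PSV}}]\label{th:1}
Let $u_\e$ solve \eqref{eq:KS}, and suppose that
\[
M:=\sup_\e\|u_\e^0\|_\e<\infty\qquad\text{and}\qquad u_\e^0\gamma_\e\rightharpoonup\rho^0.
\]
Then $\rho^0=u^0\gamma$ with $u^0\in X$, and
\[
u_\e(t)\,\gamma_\e\rightharpoonup u(t)\,\gamma\qquad\text{for every }t\ge0,
\]
where $u^\pm\in C([0,\infty);L^2(\Omega))\cap C^1((0,\infty);W^{1,2}(\Omega))$ solve \eqref{eq:RD} with $u(0)=u^0$. Moreover,
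\begin{equation}\label{eq:cost}
\frac k2=\lim_{\e\downarrow0}\,\min\Bigl\{\tau_\e\int_{-1}^1(\varphi')^2\,\d\tilde\gamma_\e:\ \varphi\in W^{1,2}(-1,1),\ \varphi(\pm1)=\pm\tfrac12\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{PSV}, the left-hand side of \eqref{eq:cost} is printed as $k$. This is a misprint: Section~3.2 of that paper also obtains $k/2$.
\end{remark}

\subsection{Main result II: strong convergence}

\begin{theorem}\label{th:2}
Under the assumptions of Theorem~\ref{th:1}, suppose also that $\|u_\e^0\|_\e\to\|u^0\|$. Then
\begin{equation}\label{eq:uniform}
\sup_{t\ge0}\|u_\e(t)-u(t)\|_\e\to0,
\end{equation}
and for every $t>0$
\begin{equation}\label{eq:forms}
b_\e(u_\e(t),u_\e(t))\to b(u(t),u(t)),\qquad a_\e(u_\e(t),u_\e(t))\to a(u(t),u(t)).
\end{equation}
\end{theorem}

The limits \eqref{eq:forms} are \cite[Theorem 2]{PSV}. The uniform statement \eqref{eq:uniform} is a by-product of the present proof.

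\subsection{Structure of the proof}

In the variables \eqref{eq:affine}, the reaction leaves the function $1$ fixed and damps the function $\xi$ at rate $2k$. The chemical part of \eqref{eq:KS} is governed by the operator
\[
L_\e\psi:=-g_\e^{-1}(\tau_\e g_\e\psi')',\qquad\psi'(\pm1)=0,
\]
and $L_\e1=0$ exactly. So we only need a substitute for $\xi$. We take the odd solution of
\[
L_\e\psi_\e=2k\,\xi,
\]
which is found by integrating twice. Laplace's method shows that $\psi_\e-\xi$ is small in $L^2(\tilde\gamma_\e)$.

This one fact says two things: $\psi_\e$ is close to $\xi$, and the residual $L_\e\psi_\e-2k\psi_\e=2k(\xi-\psi_\e)$ is small. Hence replacing $\xi$ by $\psi_\e$ turns each solution of \eqref{eq:RD} into a nearby approximate solution of \eqref{eq:KS}. This settles the case of data that are affine in $\xi$. For general data, symmetry moves the evolution onto the test function, which may be taken affine.

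\subsection{Discussion}\label{sec:discussion}

\emph{Variational proofs.} The argument of~\cite{PSV} establishes the $\Gamma$-convergence of $a_\e$ and $b_\e$ in a space of measures, using the convergence of traces and Rellich's theorem. It then passes to the evolution by regularization estimates, the Arzel\`a--Ascoli theorem and uniqueness. Proofs based on gradient structures of Wasserstein type are given in~\cite{HN11,AMPSV} and, with the spatial variable, in~\cite{LMPR}.

\medskip
\emph{Test functions.} The closest earlier proof is the direct one of Evans and Tabrizian~\cite{ET}, extended by Seo and Tabrizian~\cite{ST}. The idea of testing the equation with a function adapted to $L_\e$ is theirs. They combine it with energy estimates, compactness, and a proof that $u_\e$ becomes constant in $\xi$ in each well. Herrmann and Niethammer~\cite{HN18} use explicit weights in a similar way, and they bound the errors by the entropy dissipation.

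For the weights in~\cite{HN18}, $L_\e\psi$ consists of Dirac masses. For the test functions in~\cite{ST}, it is a step function divided by $g_\e$. Neither is bounded in $L^2(\tilde\gamma_\e)$, so the pairing with $u_\e$ requires information on $\partial_\xi u_\e$. With the source $2k\xi$ that part of the work disappears.

Poisson equations with a bounded source, constant on each well, were used by Landim and Seo~\cite{LS} to identify the limit of a trace process, and $\psi_\e$ is a variant of their functions. What we add is its use as an approximate eigenfunction in $L^2(\tilde\gamma_\e)$, which leaves no tightness or compactness to prove.

\medskip
\emph{Spectral methods.} Michel and Zworski~\cite[Theorem 2]{MZ} prove a uniform-in-time estimate of the same kind as Theorem~\ref{th:key} below, for several wells and without the variable $x$. They separate the small eigenvalues of the Witten Laplacian from the rest of the spectrum, project two families of quasimodes, and compute the resulting matrix. Here the residual is already small on the time scale of the reaction, so nothing has to be known about the spectrum.

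\medskip
\emph{Classical ingredients.} Comparing semigroups by correcting the functions on which the generators act goes back to Trotter~\cite{Trotter} and Kurtz~\cite{Kurtz}. The last step of our proof is the familiar fact that a convergent sequence of convex functions may be differentiated~\cite[Section 25]{Rock}.

\medskip
\emph{Scope.} We rely on linearity, and the formula for $\psi_\e$ requires $\xi$ to be one-dimensional. We do not recover the $\Gamma$-convergence statements of the papers above, which have their own interest, or their extensions to other potentials.

\subsection{Plan of the paper}

Section~\ref{sec:semigroups} writes both problems in terms of semigroups. Section~\ref{sec:key} proves the comparison estimate, and Section~\ref{sec:proof} deduces Theorems~\ref{th:1} and~\ref{th:2}. No result of the works discussed in Section~\ref{sec:discussion} is assumed.

\section{Formulation of the evolution equations by semigroups}\label{sec:semigroups}

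\subsection*{The Kramers--Smoluchowski equation}

We recall the textbook facts that define the solutions (\cite[Chapter VI]{Kato}, \cite[Chapter VII]{Brezis}). A closed, densely defined, nonnegative symmetric form $q$ on a Hilbert space $Y$ determines a nonnegative self-adjoint operator $A$: for $w\in\Dom q$, the equation $Aw=y$ means that $q(w,z)=(y,z)$ for all $z\in\Dom q$. The operators $e^{-tA}$ are symmetric contractions. For $w^0\in Y$, the solution of $w'+Aw=0$, $w(0)=w^0$, is $e^{-tA}w^0$, and it belongs to $C([0,\infty);Y)\cap C^\infty((0,\infty);\Dom A)$.

Let $A_\e$ be the operator of the form $a_\e$ in $X_\e$, and let $S_\e(t):=e^{-tA_\e}$. The solution of \eqref{eq:KS} is $u_\e(t)=S_\e(t)u_\e^0$.

\subsection*{The reaction-diffusion system}

The form $\int_\Omega|\nabla f|^2\,\d\lambda$ on $W^{1,2}(\Omega)$ likewise defines the Neumann Laplacian $\Delta$ in $L^2(\Omega,\lambda)$. Adding and subtracting the two equations \eqref{eq:RD} shows that their solution is $u(t)=S(t)u^0$, where
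\begin{equation}\label{eq:S}
S(t)(f+\xi h):=e^{t\Delta}f+\xi\,e^{-2kt}e^{t\Delta}h.
\end{equation}
In particular, $u$ has the regularity stated in Theorem~\ref{th:1}. Since $\|f+\xi h\|^2=\int_\Omega(f^2+h^2)\,\d\lambda$, the operator $S(t)$ is symmetric in $X$.

\section{A comparison estimate for the semigroups $S_\e$, $S$}\label{sec:key}

Both main theorems rest on the following estimate.

\begin{theorem}\label{th:key}
There are numbers $\omega_\e\to0$, depending only on $H$ and $\e$, such that
\[
\|S_\e(t)v-S(t)v\|_\e\le2\,\omega_\e\|v\|\qquad\text{for all }v\in X,\ t\ge0.
\]
\end{theorem}

\subsection{Asymptotics for the rate constant}

For each fixed $s\in(0,1]$, Laplace's method gives
\[
Z_\e\sim\sqrt{\frac{2\pi\e}{H''(1)}},\qquad\int_0^se^{H/\e}\,\d\xi\sim\frac12\sqrt{\frac{2\pi\e}{|H''(0)|}}\;e^{1/\e};
\]
each endpoint contributes half a Gaussian integral to $Z_\e$. Therefore
\begin{equation}\label{eq:R}
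R_\e(s):=\int_0^s\frac{\d\xi}{\tau_\e g_\e}\to\frac1k\qquad\text{for every }s\in(0,1].
\end{equation}
If $\varphi$ is admissible in \eqref{eq:cost}, the Cauchy--Schwarz inequality gives
\[
1=\Bigl(\int_{-1}^1\varphi'\,\d\xi\Bigr)^2\le2R_\e(1)\;\tau_\e\int_{-1}^1(\varphi')^2\,\d\tilde\gamma_\e,
\]
with equality when $\varphi'$ is proportional to $1/g_\e$. So the minimum is $1/(2R_\e(1))$, which proves \eqref{eq:cost}.

\subsection{The approximate eigenfunction}

Define the smooth functions
\[
m_\e(\xi):=\int_\xi^1\eta\,g_\e(\eta)\,\d\eta,\qquad\psi_\e(\xi):=2k\int_0^\xi\frac{m_\e(\eta)}{\tau_\e g_\e(\eta)}\,\d\eta.
\]

\begin{lemma}\label{le:psi}
We have
\begin{equation}\label{eq:poisson}
-(\tau_\e g_\e\psi_\e')'=2k\,\xi\,g_\e,\qquad\psi_\e'(\pm1)=0,
\end{equation}
and $\omega_\e:=\|\psi_\e-\xi\|_{L^2(\tilde\gamma_\e)}\to0$.
\end{lemma}

\begin{proof}
Since $g_\e$ is even, $m_\e$ is even and vanishes at $\pm1$, and $\psi_\e$ is odd. Thus \eqref{eq:poisson} follows from $\tau_\e g_\e\psi_\e'=2k\,m_\e$.

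On $[0,1]$ the function $m_\e$ is decreasing, with values in $[0,\frac12]$. Hence $\psi_\e$ is increasing, and
\begin{equation}\label{eq:sandwich}
2k\,m_\e(\tfrac12)\,R_\e(\tfrac12)\le\psi_\e(\xi)\le k\,R_\e(1)\qquad\text{for }\tfrac12\le\xi\le1.
\end{equation}
By \eqref{eq:conc} we have $m_\e(\frac12)\to\frac12$, so both bounds tend to $1$ by \eqref{eq:R}. It follows that $\psi_\e$ stays uniformly bounded on $[-1,1]$ and tends to $\sign\xi$ uniformly on $\{|\xi|\ge\frac12\}$. By \eqref{eq:conc}, the $L^2(\tilde\gamma_\e)$ norms of $\psi_\e-\sign\xi$ and of $\sign\xi-\xi$ both tend to zero.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:key}}

Write $S(t)v=f(t)+\xi h(t)$, and set
\[
w(t):=f(t)+\psi_\e h(t),\qquad r(t):=w(t)-S(t)v=(\psi_\e-\xi)\,h(t).
\]
Since $\gamma_\e$ is a product measure, \eqref{eq:S} gives
\begin{equation}\label{eq:r}
\|r(t)\|_\e\le\omega_\e\,e^{-2kt}\|v\|.
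\end{equation}
For $t>0$ the functions $f$ and $h$ belong to $\Dom\Delta$. Let $z\in W^{1,2}(D)$. We integrate by parts in $x$ for almost every $\xi$, by the definition of $\Delta$, and in $\xi$ for almost every $x$, by \eqref{eq:poisson}. This yields
\[
a_\e(w,z)=b_\e(-\Delta f-\psi_\e\Delta h+2k\,\xi h,\;z).
\]
Thus $w\in\Dom A_\e$ and $A_\e w=-\Delta f-\psi_\e\Delta h+2k\,\xi h$. On the other hand, $\partial_tw=\Delta f+\psi_\e\Delta h-2k\,\psi_\e h$ by \eqref{eq:S}. Adding the two,
\[
\partial_tw+A_\e w=-2k\,r.
\]
So $s\mapsto S_\e(t-s)w(s)$ has derivative $-2k\,S_\e(t-s)r(s)$ on $(0,t)$. Integrating it and substituting $w(s)=S(s)v+r(s)$, we obtain
\[
S_\e(t)v-S(t)v=r(t)-S_\e(t)r(0)+2k\int_0^tS_\e(t-s)\,r(s)\,\d s.
\]
By \eqref{eq:r} and contractivity, the norm of the right-hand side is at most
\[
\omega_\e\|v\|\bigl(e^{-2kt}+1+(1-e^{-2kt})\bigr)=2\,\omega_\e\|v\|.
\]
This proves Theorem~\ref{th:key}.\qed

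\section{From the comparison estimate to convergence: proof of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:proof}

The space $\mathcal C:=C([-1,1];L^2(\Omega))$ contains both $C(\cD)$ and the affine functions $X$. On $\mathcal C$, the form $b$ and the seminorm $\|\cdot\|$ are defined through the values at $\xi=\pm1$. Applying \eqref{eq:conc} to the continuous function $\xi\mapsto\int_\Omega vw\,\d\lambda$ gives
\begin{equation}\label{eq:b}
b_\e(v,w)\to b(v,w)\qquad\text{for all }v,w\in\mathcal C.
\end{equation}
As a consequence, weak-$*$ convergence can be tested on affine functions.

\begin{lemma}\label{le:test}
Let $\|z_\e\|_\e\le M$ and $z\in X$. Then $z_\e\gamma_\e\rightharpoonup z\gamma$ if and only if $b_\e(z_\e,v)\to b(z,v)$ for every $v\in X$.
\end{lemma}

\begin{proof}
Put $E_\e(v):=b_\e(z_\e,v)-b(z,v)$. For $\varphi\in C(\cD)$ and $v\in X$, the Cauchy--Schwarz inequality and \eqref{eq:b} give
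\[
\limsup_{\e\downarrow0}|E_\e(\varphi)-E_\e(v)|\le(M+\|z\|)\,\|\varphi-v\|.
\]
Given $\varphi$, the right-hand side vanishes when $v^\pm=\varphi(\cdot,\pm1)$. Given $v$, it can be made arbitrarily small, because $C(\cD)$ is dense in $L^2(\cD,\gamma)$. Hence $E_\e$ tends to zero pointwise on $C(\cD)$ if and only if it does so on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
For $\varphi\in C(\cD)$ we have $|\int\varphi\,\d\rho^0|\le M\lim_\e\|\varphi\|_\e=M\|\varphi\|$. By the Riesz representation theorem, $\rho^0=u^0\gamma$ with $u^0\in X$. Let $u(t):=S(t)u^0$, and fix $t\ge0$ and $v\in X$. We use in turn the symmetry of $S_\e(t)$, Theorem~\ref{th:key}, Lemma~\ref{le:test} for the initial data, and the symmetry of $S(t)$:
\[
b_\e(u_\e(t),v)=b_\e(u_\e^0,S_\e(t)v)=b_\e(u_\e^0,S(t)v)+O(\omega_\e)\to b(u^0,S(t)v)=b(u(t),v).
\]
Since $\|u_\e(t)\|_\e\le M$, Lemma~\ref{le:test} gives $u_\e(t)\gamma_\e\rightharpoonup u(t)\gamma$. The regularity of $u$ was noted after \eqref{eq:S}, and \eqref{eq:cost} was proved after \eqref{eq:R}.
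\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By the hypothesis, Lemma~\ref{le:test} and \eqref{eq:b},
\[
\|u_\e^0-u^0\|_\e^2=\|u_\e^0\|_\e^2-2b_\e(u_\e^0,u^0)+\|u^0\|_\e^2\to0.
\]
Contractivity and Theorem~\ref{th:key} give
\begin{equation}\label{eq:error}
\sup_{t\ge0}\|u_\e(t)-u(t)\|_\e\le\|u_\e^0-u^0\|_\e+2\,\omega_\e\|u^0\|,
\end{equation}
and \eqref{eq:uniform} follows. Together with \eqref{eq:b}, this shows that $N_\e(t):=\|u_\e(t)\|_\e^2$ converges to $N(t):=\|u(t)\|^2$ for every $t\ge0$. This is the first limit in \eqref{eq:forms}.

For $t>0$, equations \eqref{eq:KS} and \eqref{eq:RD} give
\[
N_\e'=-2a_\e(u_\e,u_\e),\qquad N_\e''=4\|A_\e u_\e\|_\e^2\ge0,\qquad N'=-2a(u,u).
\]
So $N_\e$ is convex, and for $0<s<t$
\[
\frac{N_\e(t)-N_\e(t-s)}s\le N_\e'(t)\le\frac{N_\e(t+s)-N_\e(t)}s.
\]
Letting $\e\downarrow0$ and then $s\downarrow0$, we obtain $N_\e'(t)\to N'(t)$. This is the second limit in \eqref{eq:forms}.
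\end{proof}

\begin{remark}[Rate of convergence]
In Theorem~\ref{th:key} and in \eqref{eq:error} one has $\omega_\e=O(\sqrt\e)$. Indeed, $H$ is smooth, so Laplace's method gives \eqref{eq:R} with error $O(\sqrt\e)$. The bound $H\ge c\,(1-|\xi|)^2$, with $c>0$, gives $\int(1-|\xi|)^2\,\d\tilde\gamma_\e=O(\e)$. Hence $\tilde\gamma_\e([-\frac12,\frac12])=O(\e)$ and $m_\e(\frac12)=\frac12+O(\sqrt\e)$. Both bounds in \eqref{eq:sandwich} are then $1+O(\sqrt\e)$, and both norms at the end of the proof of Lemma~\ref{le:psi} are $O(\sqrt\e)$.
\end{remark}

\small
\begin{thebibliography}{10}

\bibitem{AMPSV}
S.~Arnrich, A.~Mielke, M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction.
\emph{Calc. Var. Partial Differential Equations}, 44:419--454, 2012.

\bibitem{Brezis}
H.~Brezis.
\emph{Analyse fonctionnelle. Th\'eorie et applications}.
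Masson, 1983.

\bibitem{ET}
L.~C. Evans and P.~R. Tabrizian.
Asymptotics for scaled Kramers--Smoluchowski equations.
\emph{SIAM J. Math. Anal.}, 48:2944--2961, 2016.

\bibitem{HN11}
M.~Herrmann and B.~Niethammer.
Kramers' formula for chemical reactions in the context of Wasserstein gradient flows.
arXiv:1008.3658.

\bibitem{HN18}
M.~Herrmann and B.~Niethammer.
Mass transport in Fokker--Planck equations with tilted periodic potential.
arXiv:1801.07095.

\bibitem{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}.
Springer, second edition, 1976.

\bibitem{Kramers40}
H.~A. Kramers.
Brownian motion in a field of force and the diffusion model of chemical reactions.
\emph{Physica}, 7:284--304, 1940.

\bibitem{Kurtz}
T.~G. Kurtz.
Extensions of Trotter's operator semigroup approximation theorems.
\emph{J. Funct. Anal.}, 3:354--375, 1969.

\bibitem{LS}
C.~Landim and I.~Seo.
Metastability of one-dimensional, non-reversible diffusions with periodic boundary conditions.
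arXiv:1710.06672.

\bibitem{LMPR}
M.~Liero, A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger.
On microscopic origins of generalized gradient structures.
arXiv:1507.06322.

\bibitem{MZ}
L.~Michel and M.~Zworski.
A semiclassical approach to the Kramers--Smoluchowski equation.
\emph{SIAM J. Math. Anal.}, 50:5362--5379, 2018. Numbering as in arXiv:1703.07460.

\bibitem{PSV}
M.~A. Peletier, G.~Savar\'e, and M.~Veneroni.
From diffusion to reaction via $\Gamma$-convergence.
\emph{SIAM J. Math. Anal.}, 42:1805--1825, 2010. Numbering as in arXiv:0912.5077.

\bibitem{Rock}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{ST}
I.~Seo and P.~Tabrizian.
Asymptotics for scaled Kramers--Smoluchowski equations in several dimensions with general potentials.
arXiv:1808.09108.

\bibitem{Trotter}
H.~F. Trotter.
Approximation of semi-groups of operators.
\emph{Pacific J. Math.}, 8:887--919, 1958.

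\end{thebibliography}

\end{document}
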